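\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sprd}[1]{\lVert #1\rVert}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{Firing order and direction of learned connections in networks with unequal excitation levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connections that spike-timing-dependent plasticity selects among synchronized non-identical units on any strongly connected graph. The final firing order solves a Bellman equation in which the excitation levels act as rewards, and the final weights maximize the collective drive. For phase oscillators we prove that every trajectory whose coupled phases stay close approaches this state, at any learning rate and from any initial weights. If synapses can be pruned, the fastest oscillator becomes the only pacemaker. For strongly coupled Hindmarsh--Rose neurons we prove the corresponding statement for every trajectory that keeps firing, periodic or chaotic. The rule that more excited units drive less excited ones is exact for all-to-all coupling, but fails already in a chain of three neurons.
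\end{abstract}
\maketitle

Synapses are strengthened or weakened according to the order in which two neurons fire \cite{bipoo}, so small shifts in timing can reorganize a network. \.Zochowski and Dzakpasu \cite{zd} detected such shifts with an entropy of relative event times. In their simulations of two coupled units the more excited unit fired first and, with modifiable coupling, became the driver. They proposed that excitation levels set the direction of information flow in networks. Later work on spike-timing-dependent plasticity (STDP) analyzed pairs of oscillators and the locked state of all-to-all networks \cite{masuda,maistrenko,picallo}, and found connections from fast to slow units in spiking networks \cite{bayati,borges}. On random graphs, Takahashi, Kori and Masuda \cite{takahashi} observed numerically that the fastest oscillator becomes the root of a feedforward network. The closest convergence theorem we know is that of Hsia and Tsai \cite{hsia}. They proved locking to the largest frequency for the all-to-all coupling $\max(0,\sin)$, which can be read as infinitely fast plasticity. Here we prove convergence for finite learning rates on arbitrary strongly connected graphs, identify the limit, and obtain the same law for the neuron model of Ref.~\cite{zd}.

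Fix a strongly connected directed graph on $N\ge2$ units. A synapse $j\to i$ has weight $K_{ij}\in[a_{ij},b_{ij}]$, where $0\le a_{ij}<b_{ij}$. For absent synapses all three numbers are zero. Weights within these bounds are called admissible. When a spike of $j$ at time $t_j$ is paired with a spike of $i$ at time $t_i$, the weight changes by
\begin{equation}
\Delta K_{ij}=\begin{cases}
\eta\,(b_{ij}-K_{ij}), & t_j<t_i,\\
-\eta\,(K_{ij}-a_{ij}), & t_j>t_i.
\end{cases}
\label{rule}
\end{equation}
Ties cause no change. The fraction $\eta\in[\eta_0,1]$, with $\eta_0>0$, may depend on the synapse, its weight, the lag and the time. Thus (\ref{rule}) includes additive STDP clipped at the bounds, and potentiation need not balance depression. We write $\sprd{u}=\max_iu_i-\min_iu_i$ for the spread of a vector.

We apply this rule first to phase oscillators,
\begin{equation}
\dot\theta_i=v_i:=\omega_i+\sum_jK_{ij}H(\theta_j-\theta_i),
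\label{phase}
\end{equation}
whose excitation levels are the frequencies $\omega_i$. The function $H$ is $C^1$, vanishes at $0$ and is strictly increasing on $[-\gamma,\gamma]$. For $H=\sin$ one can take $\gamma=\pi/2$. Phases are real numbers, and $\theta$ is called \emph{cohesive} if $|\theta_j-\theta_i|\le\gamma$ on every synapse. The weights are admissible and right-continuous, have finitely many jumps in bounded time, and are Lipschitz between jumps. We use only two properties of their evolution.

(C) \emph{Causality.} Both $\dot K_{ij}(\theta_j-\theta_i)\ge0$ almost everywhere and $\Delta K_{ij}(\theta_j-\theta_i)\ge0$ at jumps.

(P) \emph{Persistence.} For every $\epsilon>0$ there is a time $T(\epsilon)$ with the following property. If $\epsilon\le\theta_j-\theta_i\le\gamma$ throughout $[t-T(\epsilon),t]$, then $K_{ij}(t)\ge b_{ij}-\epsilon$. If $\epsilon\le\theta_i-\theta_j\le\gamma$ throughout that interval, then $K_{ij}(t)\le a_{ij}+\epsilon$.

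Rule (\ref{rule}) has both properties when all $v_i\ge v_0>0$, as is the case if $\omega_i>\max|H|\sum_jb_{ij}$. Let the $n$th spike occur when the phase equals $2\pi n$, pair spikes with the same $n$, and update at the later spike of the pair. The unit that fired first is then ahead in phase, which gives (C). An interval of length $T$ as in (P) contains at least $\lfloor v_0T/2\pi\rfloor-1$ updates, all towards the same bound, which gives (P). Their lags are at most $\gamma/v_0$, so exponential learning windows are allowed. The continuous rule of Ref.~\cite{maistrenko} also satisfies (C) and (P).

The state selected by learning is described by
\begin{equation}
\begin{gathered}
\Omega=\omega_i+\sum_j\Phi_{ij}(\psi_j-\psi_i),\qquad i=1,\dots,N,\\
\Phi_{ij}(u)=\max\{a_{ij}H(u),\,b_{ij}H(u)\}.
\end{gathered}
\label{bellman}
\end{equation}
A solution is a pair $(\Omega,\psi)$ with $\psi$ cohesive. For $H(u)=u$ this is the average-reward Bellman equation \cite{howard} of a random walker who earns $\omega_i$ per unit time at site $i$ and chooses the jump rates $K_{ij}$.

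\textit{Theorem 1.} Let a trajectory of (\ref{phase}) satisfy (C) and (P) and be cohesive for all large times.

(i) Equation (\ref{bellman}) has a solution, all solutions have the same $\Omega=\Omega^*$, and $v_i(t)\to\Omega^*$ for every $i$. Every limit point of the phase differences solves (\ref{bellman}). No cohesive locked state with admissible fixed weights has a frequency above $\Omega^*$.

(ii) Suppose that $a_{ij}>0$ on all synapses, or that all $a_{ij}=0$ and one unit is strictly fastest. Then the solution $\psi^*$ is unique up to a common shift, and $\theta_j-\theta_i\to\psi_j^*-\psi_i^*$. Moreover $K_{ij}\to b_{ij}$ if $\psi_j^*>\psi_i^*$, and $K_{ij}\to a_{ij}$ if $\psi_j^*<\psi_i^*$.

(iii) In the second case of (ii), $\Omega^*=\max_i\omega_i$. The synapses whose term in (\ref{phase}) has a nonzero limit form an acyclic graph whose only source is the fastest unit.

The key to the proof is that potentiation and depression both \emph{accelerate} the postsynaptic unit. The first strengthens a pull from ahead, and the second weakens a drag from behind. For fixed weights the frequencies are known to obey a maximum principle \cite{dorfler}. One half of that principle therefore survives learning.

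\textit{Lemma 1.} On any time interval where $\theta$ is cohesive, $m(t)=\min_iv_i(t)$ is nondecreasing. For $s\le s'\le t$ in that interval,
\begin{equation}
0\le v_i(s')-m(s)\le e^{\Lambda(t-s)}\,[v_i(t)-m(s)],
\label{back}
\end{equation}
where $\Lambda=B\max_{|u|\le\gamma}H'(u)$ and $B=\max_i\sum_jb_{ij}$.

\textit{Proof.} By (C), every jump of $v_i$ is upward. Between jumps, almost everywhere,
\[
\dot v_i\ge\sum_jK_{ij}H'(\theta_j-\theta_i)(v_j-v_i),
\]
since the omitted terms $\dot K_{ij}H(\theta_j-\theta_i)$ are nonnegative. At a minimizing index the right side is nonnegative, so $m$ is nondecreasing. Hence $u_j=v_j-m(s)\ge0$ for all $j$ after time $s$, and $\dot u_i\ge-\Lambda u_i$. Integrating from $s'$ to $t$ gives (\ref{back}). \done

\textit{Lemma 2.} Let $\theta^n$ be trajectories with frequencies $\omega^n\to\omega$ that satisfy (C) and (P) with one function $T$. Suppose that they are cohesive on $[-R_n,R_n]$ with $R_n\to\infty$, and that $m^n(t)$ tends to the same number $\Omega$ for every $t$. Then a subsequence of
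\[
\varphi_i^n(t)=\theta_i^n(t)-\theta_1^n(0)-\Omega t
\]
converges locally uniformly to nondecreasing functions $\varphi_i$. The limit $\psi=\lim_{t\to-\infty}\varphi(t)$ is finite, and $(\Omega,\psi)$ solves (\ref{bellman}).

\textit{Proof.} The $\varphi^n$ are uniformly Lipschitz on $[-R_n,R_n]$. Their spreads there are at most $N\gamma$, because the graph is connected. The Arzel\`a--Ascoli theorem gives a limit $\varphi$, which is nondecreasing because $v_i^n\ge m^n\to\Omega$.

Fix $R$, and apply (\ref{back}) with $s=-R$ and $t=R$ to an index that minimizes $v_i^n(R)$. The velocity of that unit tends to $\Omega$ uniformly on $[-R,R]$. Some index occurs for infinitely many $n$, so some $\varphi_i$ is constant on $[-R,R]$. Some index in turn works for arbitrarily large $R$, so some $\varphi_i$ is constant on the whole line. The spread is bounded, so all coordinates are bounded. Thus $\psi$ exists, and it is cohesive.

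Take $\epsilon$ smaller than half of every nonzero $|\psi_j-\psi_i|$. Choose a closed interval $J$ of length $T(\epsilon)+1$ on which all $|\varphi_i-\psi_i|<\epsilon/2$. The same bounds hold for $\varphi^n$ when $n$ is large. Consider the last unit of time in $J$. By (P), $K_{ij}^n$ is within $\epsilon$ of $b_{ij}$ there if $\psi_j>\psi_i$, and within $\epsilon$ of $a_{ij}$ if $\psi_j<\psi_i$. If $\psi_j=\psi_i$, the coupling term is $O(\epsilon)$ whatever the weight. So on this unit interval
\[
v_i^n=\omega_i^n+\sum_j\Phi_{ij}(\psi_j-\psi_i)+O(\epsilon).
\]
The integral of $v_i^n$ over it differs from $\Omega$ by less than $\epsilon$. Letting $n\to\infty$ and then $\epsilon\to0$ gives (\ref{bellman}). \done

\textit{Proof of Theorem 1.} If $\theta$ and $\psi$ are cohesive and $i$ maximizes $\theta_i-\psi_i$, then $\theta_j-\theta_i\le\psi_j-\psi_i$ for all $j$. Hence, for admissible weights,
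\begin{equation}
K_{ij}H(\theta_j-\theta_i)\le\Phi_{ij}(\theta_j-\theta_i)\le\Phi_{ij}(\psi_j-\psi_i).
\label{compare}
\end{equation}
Summing over $j$ shows that, if $(\Omega,\psi)$ solves (\ref{bellman}), then
\begin{equation}
\max_i\,[\theta_i(t)-\psi_i-\Omega t]\quad\text{is nonincreasing}
\label{barrier}
\end{equation}
along any cohesive trajectory. Every cohesive locked state therefore has frequency at most $\Omega$. A solution of (\ref{bellman}) is itself such a state, so all solutions share one $\Omega^*$.

On the given trajectory, $m$ is eventually nondecreasing and bounded, so it has a limit $\Omega$. Take any $t_n\to\infty$ and apply Lemma 2 to $\theta(t_n+\cdot)$. This produces a solution $(\Omega,\psi)$, so $\Omega=\Omega^*$. By (\ref{barrier}), $\max_i[\varphi_i(t)-\psi_i]$ is nonincreasing. It tends to zero as $t\to-\infty$, so $\varphi\le\psi$. Monotonicity gives $\varphi\ge\psi$, and hence $\varphi\equiv\psi$. Along the subsequence, (P) now sends $K_{ij}(t_n)$ to the appropriate bound whenever $\psi_j\ne\psi_i$, and so $v_i(t_n)\to\Omega^*$. The sequence $t_n$ was arbitrary, which proves (i). It also proves (ii) once uniqueness is known.

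Let $\theta$ and $\psi$ now denote two solutions, and let $M$ be the set of indices maximizing $\theta_i-\psi_i$. For $i\in M$ the two sums in (\ref{bellman}) agree, so the second inequality in (\ref{compare}) is an equality for every $j$. If $a_{ij}>0$ on all synapses, each $\Phi_{ij}$ is strictly increasing and every input of $i$ belongs to $M$. By strong connectivity, $\theta-\psi$ is constant.

Suppose instead that all $a_{ij}=0$ and that unit 1 is strictly fastest. The sum in (\ref{bellman}) is nonnegative at unit 1 and zero at a unit of largest phase, so $\Omega^*=\omega_1$. For $i\ne1$ the sum is then positive, so $i$ has an input $j$ with $\theta_j>\theta_i$. If $i\in M$, then $j\in M$, because $\Phi_{ij}$ is strictly increasing where it is positive. Following such inputs raises the phase at each step and must end at unit 1. Thus unit 1 maximizes $\theta-\psi$. By symmetry it also minimizes it, so $\theta-\psi$ is constant. Finally, the nonzero limiting terms are exactly those with $\psi_j^*>\psi_i^*$. They form no cycle, and every $i\ne1$ receives one. This proves (iii). \done

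Some hypothesis such as cohesion is needed, because weakly coupled networks can fragment \cite{takahashi} and waves can circulate faster than any single unit \cite{hsia}. The hypothesis holds automatically when the units start close together and their excitation levels are close enough.

\textit{Theorem 2.} For $0<\gamma_0<\gamma$ there is $\delta_0>0$, depending only on $\gamma_0$, the graph, the bounds, $H$ and $T$, with the following property. If (C) and (P) hold, $\sprd{\omega}\le\delta_0$ and $\sprd{\theta(0)}\le\gamma_0$, then $\sprd{\theta(t)}\le\gamma$ for all $t\ge0$. The initial weights are arbitrary.

\textit{Proof.} While $\sprd{\theta}\le\gamma$, coupling can only slow the leading unit and speed up the last one. So $\sprd{\theta}$ grows at rate at most $\sprd{\omega}$. For large $n$, if $\sprd{\omega}\le n^{-3}$ and $\sprd{\theta(s)}\le\gamma_0$, then $\sprd{\theta}\le\gamma$ on $[s,s+1+n^2]$. We claim that, for some such $n$, every such trajectory has $\sprd{\theta}\le\gamma_0$ at some time in $[s+1,s+1+n^2]$. Iterating this claim proves the theorem with $\delta_0=n^{-3}$.

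If the claim fails, choose a counterexample for each large $n$, and subtract a common frequency so that $\omega^n\to0$. Divide the interval into $n$ blocks of length $n$. Since $m^n$ is nondecreasing and uniformly bounded, it increases by $O(1/n)$ on some block. Center time on that block and pass to a subsequence on which $m^n(0)$ converges. Lemma 2 gives a solution of (\ref{bellman}) with $\omega=0$ and $\sprd{\psi}\ge\gamma_0$. But its leading unit gives $\Omega\le0$ and its last unit gives $\Omega\ge0$. So $\Omega=0$, and every input of a last unit is also last. Strong connectivity forces $\sprd{\psi}=0$, a contradiction. \done

For all-to-all coupling with $H=\sin$, the usual diameter estimate \cite{dorfler,hsia} gives an explicit condition. If $K_{ij}+K_{ji}\ge k>\sprd{\omega}$ at all times, then $D=\sprd{\theta}$ obeys $\dot D\le\sprd{\omega}-k\sin D$ while $D\le\pi$. Theorem 1 then applies whenever $D(0)<\pi-\arcsin(\sprd{\omega}/k)$. Suppose that the bounds are uniform, equal to $a$ and $b$, and that both synapses of a pair use the same $\eta$. Rule (\ref{rule}) then moves $K_{ij}+K_{ji}$ towards $a+b$, so one may take $k$ to be the smallest of $a+b$ and the initial sums. Theorems 1 and 2 also hold for the instantaneous coupling $\Phi_{ij}$, which includes that of Ref.~\cite{hsia}. Indeed $\Phi_{ij}$ is Lipschitz and nondecreasing, which gives Lemma 1, and (P) is immediate.

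We turn to Hindmarsh--Rose neurons \cite{hr}, which can burst chaotically and need not admit a phase description:
\begin{equation}
\begin{aligned}
\dot x_i&=y_i-x_i^3+3x_i^2-z_i+I_i+g(L_Kx)_i,\\
\dot y_i&=1-5x_i^2-y_i,\\
\dot z_i&=r\,[4(x_i+1.6)-z_i].
\end{aligned}
\label{hr}
\end{equation}
Here $(L_Kx)_i=\sum_jK_{ij}(x_j-x_i)$, $r>0$, and the excitation levels are currents $I_i\in[0,5]$ with $\delta=\sprd{I}>0$. This contains the single-neuron parameters used in Ref.~\cite{zd}. From now on $a_{ij}>0$ on all synapses.

Spikes are paired within volleys, defined through the mean voltage $\bar x$. Fix a threshold $x_{\rm th}$ and a margin $d>0$, and put $E_0=0$. Volley $n$ starts at the first time $S_n\ge E_{n-1}$ with $\bar x\le x_{\rm th}-d$. It ends at the first later time $E_n$ with $\bar x=x_{\rm th}+d$. Neuron $i$ fires at the first time in $[S_n,E_n]$ with $x_i\ge x_{\rm th}$. At time $E_n$, rule (\ref{rule}) is applied to every synapse whose two neurons have fired.

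\textit{Theorem 3.} Equation (\ref{bellman}) with $\omega=I$, $H(u)=u$ and $\gamma=\infty$ has a solution $(\Omega^*,h^*)$, unique up to a shift of $h^*$. There are constants $g_0$ and $C$, depending only on the graph, the bounds and $d$, such that the following holds for $g>g_0$ on every trajectory of (\ref{hr}) with infinitely many volleys. If
\begin{equation}
h_j^*-h_i^*>\frac{C\delta}{\eta_0\,g},
\label{margin}
\end{equation}
then $j$ fires strictly before $i$ in all but finitely many volleys. Consequently $K_{ij}\to b_{ij}$ and $K_{ji}\to a_{ji}$, geometrically in the number of volleys. For $I$ outside finitely many hyperplanes, (\ref{margin}) orders all pairs of neurons once $g$ is large enough.

\textit{Proof.} We begin with facts about the linear coupling. Let $A=(a_{ij})$, and let $p$ be the smallest entry of $e^{-B}e^{A}$. Strong connectivity gives $p>0$. Entrywise, $L_K+B\,\mathrm{Id}\ge A$. So for any admissible $K(t)$, the propagator of $\dot u=L_{K(t)}u$ over unit time is a stochastic matrix with all entries at least $p$. Over a time $t$ it multiplies spreads by at most $\rho(t)=(1-p)^{\lfloor t\rfloor}$, where
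\begin{equation}
\int_0^\infty\rho(t)\,dt=\frac1p,\qquad \rho(t)\le\frac1{pt}.
\label{rho}
\end{equation}
For fixed $K$, the probability vector $\pi(K)$ with $\pi L_K=0$ therefore has entries at least $p$. Integrating $e^{tL_K}L_Ku$ over $t\ge0$ also gives
\begin{equation}
\sprd{u}\le\sprd{L_Ku}/p.
\label{inverse}
\end{equation}
Put $\Omega(K)=\pi(K)\cdot I$, and define $h(K)$ up to a shift by
\begin{equation}
I+L_Kh(K)=\Omega(K)\mathbf 1.
\label{poisson}
\end{equation}
Then $\sprd{h(K)}\le\delta/p$. Multiplying (\ref{poisson}) by $\pi(K')$ yields
\begin{equation}
\Omega(K')-\Omega(K)=\pi(K')\cdot(L_{K'}-L_K)h(K).
\label{diff}
\end{equation}
With $h=h(K)$, define the nonnegative numbers
\[
w_i(K)=\sum_j\big[\Phi_{ij}(h_j-h_i)-K_{ij}(h_j-h_i)\big].
\]
Let $K^*$ maximize the continuous function $\Omega(K)$ over admissible weights. If some $w_i(K^*)$ were positive, the weights attaining the maxima in $\Phi_{ij}$ would increase $\Omega$, by (\ref{diff}). So $w(K^*)=0$, and $\Omega^*=\Omega(K^*)$ and $h^*=h(K^*)$ solve (\ref{bellman}). Uniqueness follows from (\ref{compare}) as before.

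Next we bound the trajectory. For $R\ge9$ consider the box $|x_i|\le R$, $|y_i|\le5R^2$, $|z_i|\le4R+7$. On the faces $x_i=\pm R$ the coupling term does not point outward, so the outward velocity is at most $-R^3+8R^2+4R+12<0$. On the $y$ and $z$ faces it is at most $-1$ and $-0.6r$, respectively. A box that contains the initial state and shrinks at a small constant rate therefore continues to contain the trajectory. Hence the solution is global and eventually stays in the box with $R=9$. It has bounded speed, so $E_n\to\infty$.

Write $f_i=y_i-x_i^3+3x_i^2-z_i$ and $X=\limsup\sprd{x}$. Subtracting the equations of two neurons gives $\limsup\sprd{y}\le90X$ and $\limsup\sprd{z}\le4X$. The cubic has Lipschitz constant $297$ on $[-9,9]$, so $\limsup\sprd{f}\le391X$. Variation of constants in $\dot x=gL_Kx+I+f$, together with (\ref{rho}), gives $X\le(\delta+391X)/(pg)$. Take
\[
g_0=p^{-1}\max\{800,\,10/d\}.
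\]
For $g>g_0$ and all large times we obtain
\begin{equation}
\sprd{x}\le\frac{2\delta}{pg}<d,\qquad \sprd{f}\le\frac{800\,\delta}{pg}.
\label{sync}
\end{equation}
In every late volley, each neuron is thus below threshold at $S_n$ and above it at $E_n$. Also $|f_i|\le1420$ in the box, so $|\dot{\bar x}|\le1425+10B/p$. It follows that
\[
S_n-E_{n-1}\ge\tau:=\frac{2d}{1425+10B/p}.
\]

We can now find the firing order. Let $K^n$ be the weights on $[E_{n-1},E_n)$, and put $h^n=h(K^n)$ and $\xi=x-h^n/g$. By (\ref{poisson}),
\[
\dot\xi=gL_{K^n}\xi+f+\Omega(K^n)\mathbf 1.
\]
For large $n$ we have $\sprd{\xi(E_{n-1})}\le3\delta/(pg)$. Equations (\ref{rho}) and (\ref{sync}) then give $\sprd{\xi}\le\epsilon/g$ on $[S_n,E_n]$, where
\[
\epsilon=\frac{(800+3/\tau)\,\delta}{p^2g}.
\]
If $h_j^n-h_i^n>\epsilon$, then $x_j>x_i$ throughout the volley. Therefore
\begin{equation}
h_j^n-h_i^n>\epsilon\ \Longrightarrow\ j\text{ fires before }i.
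\label{order}
\end{equation}
This does not require the threshold crossings to be transversal.

It remains to follow the weights. Put $u=h_j^n-h_i^n$. If $|u|>\epsilon$, then (\ref{order}) and (\ref{rule}) give
\[
(K_{ij}^{n+1}-K_{ij}^n)\,u\ge\eta_0\,[\Phi_{ij}(u)-K_{ij}^nu].
\]
If $|u|\le\epsilon$, both sides have modulus at most $b_{ij}\epsilon$. Summing over $j$ and using (\ref{diff}), we find
\[
\Omega(K^{n+1})-\Omega(K^n)\ge\eta_0p\max_iw_i(K^n)-2B\epsilon.
\]
Let $G_n=\Omega^*-\Omega(K^n)\ge0$. Equation (\ref{diff}) with $K'=K^*$ shows that $G_n\le\max_iw_i(K^n)$. Hence, for large $n$,
\begin{equation}
G_{n+1}\le(1-\eta_0p)\,G_n+2B\epsilon,
\label{gap}
\end{equation}
and $\limsup G_n\le2B\epsilon/(\eta_0p)$.

The vector $q=(L_{K^*}-L_{K^n})h^*$ is nonnegative because $w(K^*)=0$. By (\ref{diff}), $\pi(K^n)\cdot q=G_n$, so $\sprd{q}\le G_n/p$. By (\ref{poisson}), $L_{K^n}(h^n-h^*)=q-G_n\mathbf 1$. Thus (\ref{inverse}) gives
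\[
\limsup\sprd{h^n-h^*}\le\frac{2B\epsilon}{\eta_0p^3}.
\]
Set $C=(800+3/\tau)(1+2B/p^3)/p^2$. Then (\ref{margin}) implies $h_j^n-h_i^n>\epsilon$ for all large $n$, and (\ref{order}) gives the firing order. From then on, each volley multiplies the distances of $K_{ij}$ and $K_{ji}$ from their limits by at most $1-\eta_0$.

Finally, $h^*=h(K)$ for one of the finitely many $K$ whose weights all lie at their bounds. For each such $K$ and each $i\ne j$, the difference $h_j(K)-h_i(K)$ is linear in $I$. It is not identically zero, since any vector $h$ arises from $I=-L_Kh$. So ties in $h^*$ occur only on finitely many hyperplanes. \done

Several ingredients of this proof are known. Strongly coupled units follow a weighted average of their vector fields \cite{panteley,lee}, and collective frequencies of the form $\pi\cdot\omega$ appear in Ref.~\cite{skardal}. Identity (\ref{diff}) is the basis of policy iteration \cite{howard} and of its version with partial, inexact updates \cite{kakade}. The choice of link weights was treated as a control problem of this kind for PageRank in Ref.~\cite{fercoq}. What we add is that the neurons carry out this iteration themselves. The voltages solve (\ref{poisson}) between volleys, the spikes reveal the signs of $h_j-h_i$, and plasticity improves the weights.

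These results show when excitation levels alone decide the direction of a connection. For all-to-all coupling with uniform bounds, (\ref{bellman}) reads
\[
\Omega^*-\omega_i=F(\psi_i^*),\qquad F(u)=\sum_j\Phi(\psi_j^*-u).
\]
On $[\min\psi^*,\max\psi^*]$ every term of $F$ is nonincreasing, and the term of the leading unit is strictly decreasing. So $\psi^*$, and likewise $h^*$, is ordered exactly as the excitation levels are. Under the hypotheses of the theorems, this proves the proposal of Ref.~\cite{zd} for any $N$. Since Theorem 3 allows any initial state, exchanging two currents reverses the connection between the two neurons.

The vanishing entropy reported in Ref.~\cite{zd} also follows, provided that upstrokes are steep. Suppose that the follower's voltage rises at a rate of at least $\sigma$ between the two spikes. By (\ref{sync}) the lag is at most $2\delta/(pg\sigma)$, so for large $g$ it always falls in the first bin of the lag histogram. Each update of the histogram reduces the mass in the other bins by a fixed factor, and the entropy tends to zero.

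On other graphs the proposal can fail. Take a reciprocally coupled chain 1--2--3 with uniform bounds and $\kappa=b/a$. Let $I_1>I_3>I_2$ and $I_3-I_2<\kappa(I_1-I_3)$. Substitution in (\ref{bellman}) verifies that
\begin{equation}
\begin{gathered}
\Omega^*=\frac{\kappa^2I_1+\kappa I_2+I_3}{\kappa^2+\kappa+1}\in(I_3,I_1),\\
h_1^*-h_2^*=\frac{I_1-\Omega^*}{a},\qquad h_2^*-h_3^*=\frac{\Omega^*-I_3}{b}.
\end{gathered}
\end{equation}
Both differences are positive. For large $g$, neuron 2 therefore fires before neuron 3 and drives it, although neuron 2 is the least excited. An example is $I=(3.3,3.0,3.2)$ with $\kappa>2$. With equal fixed weights, (\ref{poisson}) gives $h_3>h_2$ for these currents, because $I_3$ exceeds the mean. Here plasticity reverses the firing order of the symmetric network.

To conclude, timing-dependent plasticity in a synchronized network maximizes the collective drive, and Eq.~(\ref{bellman}) gives the resulting direction of the connections from the graph, the bounds and the excitation levels. The results have definite limits. They assume no noise or delay, and one spike pairing per cycle or volley, and they concern rule (\ref{rule}) and properties (C) and (P), not the entropy-driven rule of Ref.~\cite{zd}. Theorem 3 takes sustained firing as a hypothesis, and its coupling threshold is far above the value simulated in Ref.~\cite{zd}. Extending it to moderate coupling and to R\"ossler oscillators remains open.

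\end{document}
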